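# Model Checking HyperPDL-Δ without Alternating Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic HyperPDL-Δ specifies ω-regular relations between executions of a system. Gutsfeld, Müller-Olm and Ohrem showed that its formulas of criticality $k$ can be model checked in $k$-fold exponential space, assuming a bound on the nesting of negated Δ-operators. Their proof uses alternating automata and analyses how repeated dealternations interact. In this paper, we give a short proof with nondeterministic Büchi automata only. It guesses the truth values of subformulas and verifies them independently, using that an uncritical quantifier needs to be verified at one position at most. No assumption on negated Δ-operators is needed. We also make precise an exemption in the definition of criticality, whose widest reading would make the bound false.

## 1 Introduction

Security requirements such as non-interference compare several executions of a system. HyperLTL and HyperCTL\* [2] express such *hyperproperties* by quantifying over named paths. Gutsfeld, Müller-Olm and Ohrem [6] combined these quantifiers with the modalities of Propositional Dynamic Logic. The resulting logic, HyperPDL-Δ, expresses all ω-regular relations between the quantified paths. Their main theorem says that this does not raise the cost of model checking: for a system $\mathcal T$ and a formula $\varphi$ of *criticality* $k$, the problem is in $\mathrm{NSPACE}(g(k,|\varphi|+\log|\mathcal T|))$. Here criticality generalises alternation depth, and $g(k,\cdot)$ is a tower of $k$ exponentials over a polynomial.

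The proof in [6] gives an alternating automaton for each operator and relies on dealternation [11] and complementation [10]. Every quantifier triggers a dealternation. The size bound therefore needs a further induction, through the internals of that construction, to show that uncritical quantifiers cause no new exponential. Tests need bookkeeping along ε-paths, with a separate construction to keep the transition formulas small. Finally, each negated Δ squares the size of the automaton, so the nesting of these operators is assumed to be bounded.

We replace this machinery with two facts.

- With one exponential, a Büchi automaton can check at *every* position whether the remaining word is accepted by a given automaton (Lemma 5). This handles all modalities, negation and critical quantifiers alike.
- An uncritical quantifier needs to be checked at *one* position at most (Lemma 8), which costs two extra states.

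The automaton for a quantifier is then a projection of a product, and its size can be read off. Modalities see only the guessed truth values of their arguments, so nesting them has no extra cost. This removes the assumption on negated Δ-operators. Beyond textbook facts on automata, the upper bound uses only Ramsey's theorem.

Section 2 fixes notation and Section 3 recalls the logic. Section 4 contains the whole proof and records the matching lower bound. Section 5 concludes. Appendix A shows why an exemption in the original definition of criticality has to be read with care.

**Related Work.** Encoding tuples of paths as words and eliminating quantifiers by projection follows Finkbeiner, Rabe and Sánchez [4] and [6]. Automata with tests are used in [3, 6]. Guessing the truth values of subformulas is the classical method for linear-time logics [19], and the temporal testers of [8] are a compositional form of it. Closest in method is the work of Sistla, Vardi and Wolper [15], who use a Ramsey argument to decide temporal logic with Büchi automata as connectives. The automaton of Lemma 5 is Pécuchet's automaton on pairs of semigroup elements [12] (see also [5, Section 3.2]) with an output bit added. Backward deterministic automata [1, 13] give other ways of labelling all suffixes. Lemma 8 is a semantic version of the observation in [6] that only one state of an uncritical subautomaton has to be tracked. It is related to complete additivity in modal logic [18]. Our contribution is the proof that results from combining these ideas.

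## 2 Preliminaries

Let $AP$ and $\Sigma$ be finite sets of atomic propositions and atomic programs. A *Kripke transition system* (KTS) $\mathcal T=(S,s_0,(\delta_\sigma)_{\sigma\in\Sigma},L)$ has a finite state set $S$, an initial state $s_0$, relations $\delta_\sigma\subseteq S\times S$ and a labelling $L:S\to2^{AP}$. Every state has a successor. A *path from* $r_0$ is a word $(r_0,\sigma_0)(r_1,\sigma_1)\dots$ with $(r_i,r_{i+1})\in\delta_{\sigma_i}$ for all $i$. The size $|\mathcal T|\ge2$ is the length of an encoding that also lists $\Sigma$ and $AP$.

We write $w(i)$ for the letter of $w$ at position $i\in\mathbb N=\{0,1,\dots\}$ and $w[i,\infty]$ for the suffix starting there. Subsets of $\mathbb N$ are identified with infinite words over $\{0,1\}$, and tuples of words with words of tuples.

Our *Büchi automata* are nondeterministic, may have several initial states, and have accepting transitions. A word is accepted if some run from an initial state takes accepting transitions infinitely often. We use the following standard results.

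**Proposition 1 (Ramsey).** *If the two-element subsets of $\mathbb N$ are coloured with finitely many colours, then all two-element subsets of some infinite set have the same colour.*

**Proposition 2.**

1. *The intersection of the languages of $r$ Büchi automata is recognised by their product with a counter modulo $r$, which waits for an accepting transition of each factor in turn.*
2. *Projecting away a component of the alphabet requires no new states.*
3. *Nonemptiness of Büchi automata is in $\mathrm{NL}$ [19], and hence so is emptiness [7, 16].*

## 3 The Logic HyperPDL-Δ

**Definition 3 (Syntax).** Formulas and programs are given by
$$
\begin{aligned}
\varphi&::=a_\pi\mid\neg\varphi\mid\varphi\lor\varphi\mid\langle\alpha\rangle\varphi\mid\Delta\alpha\mid\exists\pi.\varphi,\\
\alpha&::=\tau\mid\varphi?\mid\varepsilon\mid\alpha+\alpha\mid\alpha\cdot\alpha\mid\alpha^*.
\end{aligned}
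$$
A subformula in the scope of $n$ quantifiers has *level* $n$. At level $n$, atoms have $a\in AP$ and $\pi\in\{\pi_1,\dots,\pi_n\}$, tuples $\tau$ belong to $(\Sigma\cup\{\cdot\})^n$, and a quantifier binds $\pi_{n+1}$. The *modalities* $\langle\alpha\rangle\varphi$ and $\Delta\alpha$ do not occur at level $0$.

We treat $\land$, $[\alpha]\varphi=\neg\langle\alpha\rangle\neg\varphi$ and $\forall\pi.\varphi=\neg\exists\pi.\neg\varphi$ as abbreviations, which changes sizes by a constant factor. The tuple $(\cdot,\dots,\cdot)$ is written $\bullet$. Subformulas always mean occurrences. The *arguments* of a formula are its immediate subformulas, including the tests of its program.

Fix a KTS $\mathcal T$ and let $\Gamma_n=(S\times\Sigma)^n$. An assignment of paths to $\pi_1,\dots,\pi_n$ is a word over $\Gamma_n$. For a letter $\gamma=((s_1,\sigma_1),\dots,(s_n,\sigma_n))$ put $\mathit{last}(\gamma)=s_n$, which is the initial state $s_0$ if $n=0$. A tuple $\tau$ *matches* $\gamma$ if, for every $l$, its $l$-th entry is $\sigma_l$ or the wildcard $\cdot$.

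**Definition 4 (Semantics).** Let $w\in\Gamma_n^\omega$. A formula $\chi$ of level $n$ *holds at* $i$ if $w[i,\infty]\models\chi$. Boolean connectives have their usual meaning, and

- $w\models a_{\pi_l}$ iff the $l$-th state in $w(0)$ is labelled with $a$;
- $w\models\exists\pi_{n+1}.\psi$ iff $(w,p)\models\psi$ for some path $p$ from $\mathit{last}(w(0))$;
- $w\models\langle\alpha\rangle\chi$ iff $\chi$ holds at some $j$ with $(0,j)\in R_w(\alpha)$;
- $w\models\Delta\alpha$ iff there are $0=j_0\le j_1\le\dots$ with $(j_l,j_{l+1})\in R_w(\alpha)$ for all $l$.

Here $R_w(\tau)=\{(i,i+1)\mid\tau\text{ matches }w(i)\}$ and $R_w(\chi?)=\{(i,i)\mid\chi\text{ holds at }i\}$. The constructs $\varepsilon$, $+$, $\cdot$ and ${}^*$ denote identity, union, composition and reflexive transitive closure. For a closed formula, $\mathcal T\models\varphi$ means that the only word in $\Gamma_0^\omega$ satisfies $\varphi$.

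This is the semantics of [6], with a state and the following atomic program counted as one position.

## 4 Model Checking HyperPDL-Δ

We first construct an automaton that labels all suffixes of a word, and small automata for single operators. We then show that uncritical quantifiers are needed only once, and assemble the parts.

**Construction of $\mathcal B^\sharp$:** Let $\mathcal B$ be a Büchi automaton over an alphabet $\Gamma$ with state set $Q$. A *profile* is a directed graph on $Q$ in which some edges are accepting. The product $xy$ of two profiles has an edge from $q$ to $q'$ if an edge of $x$ followed by an edge of $y$ leads from $q$ to $q'$. This edge is accepting if the two edges can be chosen so that at least one is accepting.

The profile $h(u)$ of $u\in\Gamma^+$ has an edge from $q$ to $q'$ if some run on $u$ leads from $q$ to $q'$. The edge is accepting if some such run takes an accepting transition. Thus $h(uv)=h(u)h(v)$.

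Call a pair $(x,e)$ of profiles *good* if some infinite walk from an initial state takes one edge of $x$ and then only edges of $e$, infinitely many of them accepting.

The automaton $\mathcal B^\sharp$ reads $\Gamma\times\{0,1\}$. Its states are the pairs of profiles, and all are initial. In state $(x,e)$, it can read $(a,1)$ only if $(x,e)$ is good and $(a,0)$ only if it is not. It may then move

- to $(y,e)$, if $x=h(a)\,y$;
- to $(e,e)$, if $x=h(a)$.

The transitions of the second kind are accepting. A state can be written with $4|Q|^2$ bits.

**Lemma 5.** *$\mathcal B^\sharp$ accepts $(w,X)$ iff $X=\{i\mid\mathcal B\text{ accepts }w[i,\infty]\}$.*

*Proof.* Say that a word has *type* $(x,e)$ if it factors into nonempty words $u_0u_1u_2\dots$ with $h(u_0)=x$ and $h(u_l)=e$ for all $l\ge1$. Such a word is accepted by $\mathcal B$ iff $(x,e)$ is good. Indeed, cutting an accepting run at the factor boundaries gives the required walk, and the edges of such a walk expand to an accepting run.

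Consider an accepting run $(x_0,e)(x_1,e)\dots$ of $\mathcal B^\sharp$ on $(w,X)$. Cutting $w[i,\infty]$ after each accepting transition shows that it has type $(x_i,e)$. Hence $i\in X$ iff $(x_i,e)$ is good, iff $\mathcal B$ accepts $w[i,\infty]$.

Conversely, let $X$ be the stated set. Colour each pair $i<j$ by $h(w(i)\dots w(j-1))$, and cut $w$ before each positive element of the set given by Proposition 1. All factors except possibly the first have the same profile $e$. Let $x_i$ be the profile of the word from position $i$ to the end of its factor. Then $w[i,\infty]$ has type $(x_i,e)$, so $(x_0,e)(x_1,e)\dots$ is a run on $(w,X)$. It takes an accepting transition at the end of every factor. ∎

**Construction of $M_\alpha$:** View $\alpha$ as a regular expression over its tuples and tests, and let $M_\alpha$ be its usual automaton with ε-edges [17]. It has size $O(|\alpha|)$, an initial state $q_0$, a final state $q_f$, and one labelled edge for each occurrence of a tuple or test.

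A *walk* on $w$ moves through pairs $(q,i)$ of a state and a position. A tuple edge must match $w(i)$ and increases $i$ by one. The other edges keep $i$, and a test edge requires its test to hold at $i$. Since composition distributes over unions, $R_w(\alpha)$ is the union of the relations $R_w(u)$ over all words $u$ in the language of $\alpha$. Hence $(i,j)\in R_w(\alpha)$ iff a walk leads from $(q_0,i)$ to $(q_f,j)$.

**Lemma 6.** *Let $\theta$ be a formula that does not start with a quantifier. There is a Büchi automaton $\mathcal B_\theta$ with $O(|\theta|)$ states that reads a word together with a set $X_\chi$ for each argument $\chi$ of $\theta$. It accepts iff $\theta$ holds at $0$ when each $\chi$ is taken to hold exactly on $X_\chi$.*

*Proof.* For atoms and Boolean connectives, $\mathcal B_\theta$ inspects the first letter.

For $\theta=\Delta\alpha$, add to $M_\alpha$ a *special* ε-edge from $q_f$ to $q_0$. For $\theta=\langle\alpha\rangle\chi$, add to $M_{\alpha\cdot\chi?}$ a special ε-loop at $q_f$. In both cases, $\theta$ holds at $0$ iff some walk from $(q_0,0)$ takes the special edge infinitely often.

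The states of $\mathcal B_\theta$ are those of this graph, with $q_0$ initial, and a sink $\top$ that accepts everything. The current letter says which tests hold. Call their edges and the ε-edges *silent*. The automaton can move from $q$

- to $q'$, if silent edges followed by one matching tuple edge lead from $q$ to $q'$; the move is accepting if these edges can be chosen to include the special edge;
- to $\top$, if silent edges lead from $q$ to a silent cycle through the special edge.

Consider a walk that takes the special edge infinitely often. If it takes infinitely many tuple edges, cutting it after each of them gives an accepting run. Otherwise it eventually stays at one position, and it gives a run into $\top$. Conversely, every accepting run expands to such a walk. ∎

We now turn to quantifiers. Let $\xi=\exists\pi.\psi$. The *local subformulas* of $\xi$ are the subformulas of $\psi$ that are not in the scope of a quantifier of $\psi$. Those that start with a quantifier are the *children* of $\xi$. A local subformula is *positive* if it lies below an even number of negations in $\psi$, and *negative* otherwise.

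To each walk in $M_\alpha$ from $(q_0,0)$ to $q_f$, associate the set of positions at which it uses a given test. We call the test a *chain test* if, on every word and with all tests taken to succeed, these sets form a chain under inclusion. For example, $\chi$ is a chain test in $(\chi?\cdot\bullet)^*$, the program that encodes until and release. It is not one in $\bullet^*\cdot\chi?$.

**Definition 7 (Criticality).** A child $\eta$ of $\exists\pi.\psi$ is *uncritical* if it is positive and every modality on the branch from $\psi$ to $\eta$ is either

- (a) a positive formula $\langle\alpha\rangle\chi$ with $\eta$ in $\chi$, or
- (b) a negative formula $\langle\alpha\rangle\chi$ with $\eta$ in a chain test of $\alpha$.

All other children are *critical*. The *criticality* of a closed formula is the largest number of critical quantifiers on a branch of its syntax tree.

The definition in [6] is phrased in negation normal form, where a negative $\langle\alpha\rangle$ appears as a box. It declares a child critical if it is negated, lies in a test, or lies in the formula following a box. This is Definition 7 without (b). It then exempts negated outermost quantifiers in the tests of a box $[\alpha]$ with deterministic $M_\alpha$. Clause (b) covers this exemption. Take *deterministic* to mean that the current state and letter determine the next labelled edge, be it a tuple or a test. Then all walks on a word follow prefixes of one sequence of labelled edges, so every test is a chain test.

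The wording in [6] would also allow one to disregard tests when judging determinism, or to let the exemption override the other modalities on the branch. Either reading makes the complexity bound false, as we prove in Appendix A.

For the next lemma, fix a word, an uncritical child $\eta$ of $\exists\pi.\psi$, and arbitrary sets on which the other children are taken to hold. For a local subformula $\theta$, let $\theta(X)$ be the set of positions where $\theta$ holds when $\eta$ is taken to hold exactly on $X$.

**Lemma 8.** *$i\in\psi(X)$ iff $i\in\psi(Y)$ for some $Y\subseteq X$ with $|Y|\le1$.*

*Proof.* For $\theta$ on the branch from $\psi$ to $\eta$, let $W_\theta(X)$ be $\theta(X)$ if $\theta$ is positive and its complement otherwise. The child $\eta$ is positive, and $\lor$ and $\langle\alpha\rangle$ are monotone in all arguments, including tests. So each $W_\theta$ is monotone, which gives the implication from right to left.

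For the converse, we show by induction from $\eta$ up to $\psi$ that each $i\in W_\theta(X)$ lies in $W_\theta(Y)$ for some $Y\subseteq X$ with $|Y|\le1$. For $\theta=\eta$ take $Y=\{i\}$. Otherwise let $\theta'$ be the argument of $\theta$ that contains $\eta$. The other arguments do not depend on $X$.

*Negation.* Here $W_\theta=W_{\theta'}$.

*Disjunction.* If the other disjunct holds at $i$, the value of $\theta$ at $i$ is independent of $X$, and we take $Y=\emptyset$. Otherwise $\theta$ and $\theta'$ agree at $i$, and the induction hypothesis applies.

*Case (a).* Choose $j\in\theta'(X)$ such that $\alpha$ leads from $i$ to $j$, and apply the induction hypothesis to $j$.

*Case (b).* Here $\theta=\langle\alpha\rangle\chi$ and $i\notin\theta(X)$. Call a walk from $(q_0,i)$ to $q_f$ a *$Z$-witness* if it shows $i\in\theta(Z)$. Since $\theta'$ is negative, $\theta'(Z)\subseteq\theta'(\emptyset)$, so every $Z$-witness is an $\emptyset$-witness. If there is no $\emptyset$-witness, take $Y=\emptyset$.

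Otherwise choose one for which the finite set $J$ of positions where it tests $\theta'$ is smallest. As $\theta'$ is a chain test, every $\emptyset$-witness tests $\theta'$ at all positions of $J$. The chosen walk is not an $X$-witness, so $j\notin\theta'(X)$ for some $j\in J$. The induction hypothesis gives $Y$ with $j\notin\theta'(Y)$. Then there is no $Y$-witness, that is, $i\in W_\theta(Y)$. ∎

**Construction of $\mathcal A_\xi$:** Let $\xi=\exists\pi.\psi$ have level $n$, and suppose that $\mathcal A_\eta$ has been constructed for each child $\eta$. We extend $w\in\Gamma_n^\omega$ by a word $p\in\Gamma_1^\omega$ and by a set $X_\theta\subseteq\mathbb N$ for every local subformula $\theta$. We impose four conditions, in which formulas are evaluated on $(w,p)$.

- **(C1)** $p$ is a path from $\mathit{last}(w(0))$, and $0\in X_\psi$.
- **(C2)** For each uncritical child $\eta$, the set $X_\eta$ is empty or consists of one position where $\eta$ holds.
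- **(C3)** For each critical child $\eta$, the set $X_\eta$ consists of all positions where $\eta$ holds.
- **(C4)** For each other local $\theta$, the set $X_\theta$ consists of all positions where $\theta$ holds when each argument $\chi$ is taken to hold exactly on $X_\chi$.

For (C1), an automaton with $|S|+1$ states inspects the first letter, and at each step guesses a successor in $\mathcal T$ and compares it with the next state of $p$.

For (C2), add two states to $\mathcal A_\eta$ and make them the only initial ones. The first accepts iff $X_\eta$ is empty. The second waits, without accepting, for the first position in $X_\eta$, and starts $\mathcal A_\eta$ on the letter at that position. No later position may belong to $X_\eta$.

For (C3) use $\mathcal A_\eta^\sharp$, and for (C4) use $\mathcal B_\theta^\sharp$.

The automaton $\mathcal A_\xi$ is the intersection of all these automata, projected to $\Gamma_n$.

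**Theorem 9.** *$\mathcal A_\xi$ accepts $w$ iff $w\models\xi$.*

*Proof.* By induction, the claim holds for the children. By Lemmas 5 and 6, $\mathcal A_\xi$ therefore accepts $w$ iff some extension of $w$ satisfies (C1)–(C4).

Fix a path $p$ from $\mathit{last}(w(0))$. Once the sets for the children are chosen, (C4) determines the other sets bottom-up. If every child receives the set of all positions where it holds, then $0\in X_\psi$ iff $(w,p)\models\psi$. Now apply Lemma 8 to the uncritical children one after another. It shows that $(w,p)\models\psi$ iff their sets can be replaced by subsets of size at most one such that $0\in X_\psi$. This says that (C1)–(C4) can be satisfied with this $p$. ∎

For the complexity analysis, let $\mathrm{tow}_0(x)=x$ and $\mathrm{tow}_{k+1}(x)=8^{\mathrm{tow}_k(x)}$. As in [6], $g(k,x)$ denotes a tower of $k$ exponentials, with any constant base greater than one, over a polynomial in $x$. We read $\mathrm{NSPACE}(g(-1,x))$ as $\mathrm{NL}$.

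Fix a closed formula $\varphi$ of size $m$. For a quantified subformula $\xi$, let $\ell(\xi)$ be the number of bits in a state of $\mathcal A_\xi$.

**Lemma 10.** *There is an absolute constant $c$ with the following property. If every branch has at most $k$ critical quantifiers strictly below $\xi$, then*
$$\ell(\xi)\le t_k:=\mathrm{tow}_k(c\,m^4\log|\mathcal T|).$$

*Proof.* The counter and (C1) take $O(\log m+\log|\mathcal T|)$ bits. Each of the at most $m$ automata for (C4) takes $O(m^2)$ bits. Hence, for some constant $c\ge4$,
$$
\ell(\xi)\le c\,m^3\log|\mathcal T|+\sum_{\eta\text{ uncritical}}\ell(\eta)+\sum_{\eta\text{ critical}}4\cdot4^{\ell(\eta)},
$$
where $\eta$ ranges over the children of $\xi$. Substitute this inequality into its first sum until that sum disappears. Each quantifier is met at most once, so the leading terms add up to at most $t_0$.

If $k=0$, no critical quantifier is met and we are done. Otherwise at most $m$ are met, and by induction on $k$ each satisfies $\ell(\eta)\le t:=t_{k-1}$. Since $t\ge t_0\ge4m$,
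$$
\ell(\xi)\le t_0+4m\cdot4^t\le2t\cdot4^t\le8^t=t_k.\qquad∎
$$

**Theorem 11.** *For a KTS $\mathcal T$ and a closed HyperPDL-Δ formula $\varphi$ of criticality $k$, whether $\mathcal T\models\varphi$ can be decided in nondeterministic space*
$$\mathrm{tow}_k\big(O(|\varphi|^5\log|\mathcal T|)\big).$$
*In particular, the problem is in $\mathrm{NSPACE}(g(k,|\varphi|+\log|\mathcal T|))$, and for fixed $\varphi$ it is in $\mathrm{NSPACE}(g(k-1,|\mathcal T|))$. Negated Δ-operators may be nested arbitrarily.*

*Proof.* First determine the critical quantifiers. A test fails to be a chain test iff two walks on a common word each use it at a position where the other does not. This is decided by a search in the product of $M_\alpha$ with itself and constantly many flags, a graph with $O(m^2)$ vertices.

The formula $\varphi$ is a Boolean combination of quantified formulas $\xi$ of level $0$. By Theorem 9, such a $\xi$ is true iff $\mathcal A_\xi$ is nonempty. We guess these truth values, evaluate $\varphi$, and verify each guess by Proposition 2(3). By Lemma 10 this takes space $O(t_k)$, plus the space needed to answer *queries*: is a given state initial, and is a given triple a transition, or an accepting one?

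We answer queries recursively. For $\mathcal A_\xi$, run through the values of the projected components of the letter and query the factors.

- The factor for (C1) inspects $\mathcal T$.
- A factor for (C2) queries $\mathcal A_\eta$.
- A factor $\mathcal B^\sharp$ obtains $h(a)$ and the initial states by queries to $\mathcal B$. It then forms one product and tests goodness by graph search. This takes space linear in the length of its own states.
- A query to $\mathcal B_\theta$ is a search in a graph of size $O(m)$.

Letters have $O(m\log|\mathcal T|)$ bits, so each level of the recursion uses space $O(t_k)$. The recursion has depth $O(m)$, which gives space $O(m\,t_k)$ in total. The stated bound follows because $a\cdot\mathrm{tow}_k(x)\le\mathrm{tow}_k(ax)$ for $a,x\ge1$. For fixed $\varphi$, the bound is $O(\log|\mathcal T|)$ if $k=0$ and $\mathrm{tow}_{k-1}(|\mathcal T|^{O(1)})$ otherwise. ∎

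As in [6], optimality is inherited from known results. Model checking HyperLTL formulas with $k$ quantifier alternations is hard for $\mathrm{NSPACE}(g(k,|\varphi|))$ in the size of the formula, and for $\mathrm{NSPACE}(g(k-1,|\mathcal T|))$ in the size of the system [2, 4, 14].

**Theorem 12.** *The same lower bounds hold for HyperPDL-Δ formulas of criticality $k$.*

*Proof.* Regard a Kripke structure as a KTS with one atomic program. In a HyperLTL formula, replace $\bigcirc\chi$ by $\langle\bullet\rangle\chi$ and $\chi\,\mathcal U\,\chi'$ by $\langle(\chi?\cdot\bullet)^*\rangle\chi'$. This preserves the meaning and takes logarithmic space. All quantifiers stand in a prefix, so a quantifier is critical iff it differs in kind from the preceding one. The criticality is therefore $k$. ∎

## 5 Conclusion

We obtained the model checking bound for HyperPDL-Δ from one product and one projection per quantifier. A critical quantifier is checked at all positions and costs an exponential, while an uncritical one is checked once and contributes only a factor. The bound holds without any restriction on negated Δ-operators.

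The proof uses uncriticality only through Lemma 8. It would be interesting to find further efficiently recognisable contexts with that property, since they could be exempted with no change to the construction.

## A The Exemption in the Definition of Criticality

This appendix is not used in the proofs above. It shows that the two wider readings mentioned after Definition 7 must be excluded.

Let $\eta=\exists\pi_2.\chi$ with $\chi$ quantifier-free. Each of the formulas
$$
\begin{aligned}
\varphi_1&=\exists\pi_1.\,[\bullet^*\cdot(\neg\eta)?]\,\mathit{false},\\
\varphi_2&=\exists\pi_1.\,[\bullet^*]\,[(\neg\eta)?]\,\mathit{false},\\
\varphi_3&=\exists\pi_1.\,[(\langle\bullet^*\rangle\neg\eta)?]\,\mathit{false}
\end{aligned}
$$
is equivalent to $\exists\pi_1.[\bullet^*]\eta$ and has criticality $1$ by Definition 7. If tests were disregarded when judging determinism, $\varphi_1$ would have criticality $0$. If the exemption overrode modalities outside or inside the test, so would $\varphi_2$ or $\varphi_3$, respectively.

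The bound $\mathrm{NSPACE}(g(0,|\varphi|+\log|\mathcal T|))$ would then place model checking for this fixed formula in polylogarithmic space. By Savitch's theorem and the space hierarchy theorem, that contradicts the following.

**Proposition 13.** *There is a quantifier-free $\chi$ such that model checking the fixed formula $\exists\pi_1.[\bullet^*]\exists\pi_2.\chi$ is PSPACE-hard under logspace reductions.*

*Proof.* It is PSPACE-hard under logspace reductions to decide whether complete deterministic finite automata $D_1,\dots,D_r$ over $\{0,1\}$ accept a common nonempty word [9]. Let $D_0$ accept all words.

For $0\le i\le r$, let $K_i$ be a graph with one state for each transition of $D_i$, labelled $\mathit{one}$ if that transition reads $1$. Consecutive transitions are joined by edges. Transitions into final states also lead to a looping sink labelled $\mathit{end}$. The *entries* of $K_i$ are the transitions leaving the initial state. The paths from an entry that reach the sink thus spell exactly the words $u\,\mathit{end}^\omega$ with $u$ nonempty and accepted by $D_i$.

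The system $\mathcal T$ starts with a path $v_1\to\dots\to v_r$ of states labelled $\mathit{stem}$, and $v_r$ leads to the entries of $K_0$. For $i\ge1$, the state $v_i$ also leads, through $r-i$ fresh states, to the entries of $K_i$. These fresh states and the states of $K_1,\dots,K_r$ are labelled $\mathit{side}$. Every $K_i$ is therefore entered exactly $r$ steps after $v_1$. Let $\chi$ be
$$
\neg\mathit{side}_{\pi_1}\land\Big(\mathit{stem}_{\pi_1}\to\Big(\langle\bullet\rangle\mathit{side}_{\pi_2}\land\langle\bullet^*\rangle\mathit{end}_{\pi_2}\land[\bullet^*]\bigwedge_{a\in\{\mathit{one},\mathit{end}\}}(a_{\pi_1}\leftrightarrow a_{\pi_2})\Big)\Big).
$$
The first conjunct forces $\pi_1$ through $v_1,\dots,v_r$ into $K_0$. At $v_i$, the second conjunct asks for a path through $K_i$ that reaches the sink and spells the same word as $\pi_1$. At later positions it asks for nothing. Hence $\mathcal T$ satisfies the formula iff $D_1,\dots,D_r$ accept a common nonempty word. ∎
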